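# Wolfe's major cycle is as good as a line search: a short proof of the Fujishige–Wolfe bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty, Jain and Kothari proved that the Fujishige–Wolfe algorithm minimizes an integer-valued submodular function in pseudo-polynomial time. Their proof and its later refinement bound the progress only of major cycles that delete few points, and then show that such cycles are frequent. We show that this distinction is unnecessary. By a short half-space argument, every major cycle decreases the norm at least as much as a Frank–Wolfe step with exact line search, however many points it deletes. This gives a short proof of the theorem from first principles.

## 1. Introduction

Let $f:2^{[n]}\to\mathbb Z$ be submodular, normalized so that $f(\emptyset)=0$. Let EO be the time needed to evaluate $f$, and put

$$F=\max_i\,\max\bigl\{|f(\{i\})|,\ |f([n])-f([n]\setminus\{i\})|\bigr\}.$$

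We assume $F\ge1$, since otherwise $f\equiv0$. Arithmetic is exact and has unit cost. With $p(A)=\sum_{i\in A}p_i$, the *base polytope* of $f$ is

$$B=\{p\in\mathbb R^n:\ p(A)\le f(A)\text{ for all }A\subseteq[n],\ \ p([n])=f([n])\}.$$

The Fujishige–Wolfe algorithm [8, 10] runs Wolfe's minimum-norm-point algorithm (Section 2) on $B$ with a tolerance $\varepsilon>0$. It renumbers the coordinates of the resulting point so that $x_1\le\dots\le x_n$, and returns a prefix $[k]=\{1,\dots,k\}$ with $0\le k\le n$. We treat two rules for choosing $k$.

* **The gap rule** of [2] takes the least $k$ with $x_{k+1}\ge\max\{0,\ x_k+\varepsilon/n\}$, where $x_0=-\infty$ and $x_{n+1}=+\infty$.
* **The best-prefix rule** of [1, 3] takes a $k$ minimizing $f([k])$.

**Theorem.**

**(a)** *With the gap rule and $\varepsilon=1/(4n)$, the algorithm returns a minimizer of $f$ after at most $512\,n^3F^2$ major cycles, in time $O((n^4\,\mathrm{EO}+n^6)F^2)$.*

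**(b)** *With the best-prefix rule and $\varepsilon^2=1/(2n)$, it returns a minimizer of $f$ after at most $64\,n^2F^2$ major cycles, in time $O((n^3\,\mathrm{EO}+n^5)F^2)$.*

The main theorem of Chakrabarty, Jain and Kothari [2, Theorem 1] is the time bound $O((n^5\,\mathrm{EO}+n^7)F^2)$ for the rule and tolerance in (a). Part (a) implies it with a factor $n$ to spare.

### Previous proofs

The proof in [2] calls a major cycle *good* if it contains at most one minor cycle. It shows that good cycles occur regularly, and estimates their progress separately for zero and for one minor cycle. It then solves a recurrence by a dyadic argument and adds a second phase to reach the stopping test. The authors describe a progress bound for major cycles with two or more minor cycles as "out of our reach".

The simplest and sharpest earlier analysis we know is that of Lacoste-Julien and Jaggi [9], combined with Bach's rounding bound [1, Proposition 10.5]. It too distinguishes kinds of cycles. Progress is guaranteed for cycles in which the active set does not shrink, and at least half of all cycles are shown to be of this kind [9, Theorem 1].

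As recorded by Dadush, Végh and Zambelli [3, Theorem 2.5], this route gives $O(n^2F^2)$ iterations and time $O((n^3\,\mathrm{EO}+n^4)F^2)$. Part (b) matches that iteration count. Our arithmetic term is larger only because, as in [2], we solve every linear system from scratch.

The paper [3] also describes a modified algorithm, following Betke, that begins each major cycle with an explicit line search. For the exact minimum-norm problem on general polytopes, Wolfe's method can take exponentially many steps [4, 5].

### What is new

The contribution is the proof, not the running time. Its key step is Lemma 1: **every major cycle of the unmodified algorithm does at least as well as a Frank–Wolfe step [7] with exact line search.** To our knowledge this is new. It is not automatic, because a major cycle need not minimize the norm over the convex hull of the old active set and the new point [9, Section 2].

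Lemma 1 supplies the progress bound left open in [2]. It removes the classification of cycles, the separate progress estimates, and the argument that good cycles are frequent.

The other ingredients are versions of known arguments and are credited where they appear. All are proved here, so no cited result is used in the proof.

## 2. Wolfe's algorithm

Let $P\subset\mathbb R^n$ be a polytope whose points have Euclidean norm at most $Q$. For a finite nonempty set $S$, let $m(S)$ be the unique point of least norm in the affine hull $\operatorname{aff}S$. It is the orthogonal projection of the origin onto $\operatorname{aff}S$, so

$$\langle m(S),v\rangle=\|m(S)\|^2\qquad\text{for all }v\in\operatorname{aff}S.\tag{1}$$

If $S$ is affinely independent, every point of $\operatorname{aff}S$ is a unique affine combination of $S$. We call the coefficients *weights*.

The algorithm maintains an affinely independent set $S\subset P$ and the point $x=m(S)$, all of whose weights are positive. Initially $S$ is a single point.

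1. Find $q\in P$ minimizing $\langle x,q\rangle$, and let $\Delta(x)=\langle x,x-q\rangle$. If $\Delta(x)\le\varepsilon^2$, return $x$.
2. Set $T=S\cup\{q\}$ and $z=x$.
3. While the *target* $y=m(T)$ is not in $\operatorname{conv}T$, perform a *minor cycle*. Let $\lambda_p$ and $\alpha_p$, for $p\in T$, be the weights of $z$ and of $y$. Set
$$\theta=\min_{p:\ \alpha_p<0}\frac{\lambda_p}{\lambda_p-\alpha_p}\in[0,1),\qquad z\leftarrow(1-\theta)z+\theta y,$$
and delete from $T$ the points that have weight zero in the new $z$.
4. Let $x^+=m(T)$. Replace $x$ by $x^+$, replace $S$ by the set of points of $T$ with positive weight in $x^+$, and go to step 1.

Steps 2–4 form a *major cycle*. By (1), $\Delta(x)>0$ implies $q\notin\operatorname{aff}S$, so $T$ is affinely independent. The choice of $\theta$ keeps $z$ in $\operatorname{conv}T$ and makes at least one weight zero. Thus each minor cycle deletes a point, while each major cycle inserts only one. In total, there are no more minor cycles than major cycles.

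## 3. Convergence

**Lemma 1.** *In every major cycle, $\|x^+\|\le\|w\|$ for all $w$ on the segment $[x,q]$.*

*Proof.* Consider the affine function

$$\ell(v)=\langle x^+,v\rangle-\|x^+\|^2 .$$

By (1), it vanishes on the affine hull of the final set $T$. We show that $\ell(x)\ge0$ and $\ell(q)=0$. Then $\ell(w)\ge0$, so $\|x^+\|^2\le\langle x^+,w\rangle\le\|x^+\|\,\|w\|$, and the lemma follows.

*Proof that $\ell(x)\ge0$.* The set $T$ only shrinks, so every target $y$ satisfies $\|y\|\le\|x^+\|$, and hence $\ell(y)\le0$. The point $z$ starts at $x$ and is updated by $z\leftarrow(1-\theta)z+\theta y$ with $0\le\theta<1$. So if $\ell(x)$ were negative, $\ell(z)$ would stay negative throughout. But the final $z$ lies in the convex hull of the final $T$, where $\ell=0$.

*Proof that $\ell(q)=0$.* It suffices to show that $q$ is never deleted, a known fact ([10], [2, Lemma 4]). The first target $y=m(S\cup\{q\})$ satisfies $\langle y,y-q\rangle=0<\Delta(x)$. So $y\ne x$, and therefore $\|y\|<\|x\|$. Expanding $y$ in its weights and applying (1) to $S$ gives

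$$\alpha_q\,\Delta(x)=\langle x,x-y\rangle>0 .$$

Thus $\alpha_q>0$. Since $q$ is the only point with weight zero in $x$, the first minor cycle, if there is one, has $\theta>0$. So the first move, whether in step 3 or step 4, strictly decreases the norm. Later moves cannot increase it, because $\|m(T)\|\le\|z\|$. Hence $\|x^+\|<\|x\|$, so $x^+\notin\operatorname{aff}S$, and the final $T$ must contain $q$. ∎

The rate now follows by the usual device of taking reciprocals of the error. Adding $2\varepsilon^2$ to the error lets the same computation handle the stopping test.

**Lemma 2.** *Wolfe's algorithm stops after at most $32Q^2/\varepsilon^2$ major cycles.*

*Proof.* Let $x_*$ be the point of least norm in $P$, and put

$$u(x)=\|x\|^2-\|x_*\|^2+2\varepsilon^2 .$$

Consider a major cycle and write $\Delta=\Delta(x)$, so that $\varepsilon^2<\Delta\le2Q^2$. Since $\|x\|^2-\|x_*\|^2\le2\langle x,x-x_*\rangle\le2\Delta$, we have $u(x)\le4\Delta$.

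Apply Lemma 1 to $w=x+\gamma(q-x)$ with $\gamma=\Delta/(4Q^2)\in[0,1]$. As $\|q-x\|\le2Q$,

$$u(x)-u(x^+)\ \ge\ 2\gamma\Delta-\gamma^2\|q-x\|^2\ \ge\ \frac{\Delta^2}{4Q^2}\ \ge\ \frac{u(x)^2}{64Q^2}.$$

Dividing by $u(x)u(x^+)\le u(x)^2$ shows that $1/u$ increases by at least $1/(64Q^2)$ in every major cycle. But $0<1/u\le1/(2\varepsilon^2)$ on $P$. ∎

## 4. Submodular minimization

Now take $P=B$. The constraints defining $B$ give $f([n])-f([n]\setminus\{i\})\le p_i\le f(\{i\})$, so we may take $Q^2=nF^2$.

Step 1 is carried out by Edmonds' greedy algorithm [6]: sort so that $x_1\le\dots\le x_n$, and set $q_i=f([i])-f([i-1])$. A single identity justifies both this step and the rounding. The argument is a form of the level-set arguments in [1, Proposition 10.5] and [2, Theorem 5].

Write $f_*=\min_A f(A)$, $L_\tau=\{i:x_i<\tau\}$ and $a_+=\max\{a,0\}$.

**Lemma 3.** *For $x\in B$, the greedy vector $q$ minimizes $\langle x,\cdot\rangle$ over $B$, and*

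$$\int_{\mathbb R}\bigl(f(L_\tau)-f_*-n|\tau|\bigr)_+\,d\tau\ \le\ \Delta(x).\tag{2}$$

*Proof.* We have $q([n])=f([n])$, and submodularity gives

$$q(A)\le\sum_{i\in A}\bigl(f(A\cap[i])-f(A\cap[i-1])\bigr)=f(A).$$

So $q\in B$. Each $L_\tau$ is a prefix, so $f(L_\tau)=q(L_\tau)$. For any $p\in B$ and $M>\max_i|x_i|$, it follows that

$$\int_{\mathbb R}\bigl(f(L_\tau)-p(L_\tau)\bigr)\,d\tau=\sum_i(q_i-p_i)(M-x_i)=\langle x,p-q\rangle .$$

Here we used that the integrand vanishes outside $[-M,M]$ and that $q([n])=p([n])$. The integrand is nonnegative, so $q$ minimizes $\langle x,\cdot\rangle$ over $B$.

Now take $p=x$, so that the integral equals $\Delta(x)$. The set $L_\tau$ minimizes $A\mapsto x(A)-\tau|A|$. Comparing it with a minimizer $A_*$ of $f$ gives

$$x(L_\tau)\le x(A_*)+n|\tau|\le f_*+n|\tau|.$$

So the integrand is at least $f(L_\tau)-f_*-n|\tau|$. It is also nonnegative, which proves (2). ∎

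**Proof of the Theorem.** Lemma 2 with $Q^2=nF^2$ gives the stated bounds on the number $N$ of major cycles. There are at most $N$ minor cycles. So the algorithm computes $O(N+1)$ greedy vectors, each in time $O(n\,\mathrm{EO}+n\log n)$. It also computes at most $2N$ points $m(T)$ with their weights. Each takes time $O(n^3)$ by solving a linear system, since $|T|\le n+1$. This gives the running times.

For correctness, let $x$ be the final point, so that $\Delta(x)\le\varepsilon^2$, and let $e=f([k])-f_*$. Since $e$ is a nonnegative integer, it suffices to show that $e<1$.

(a) Put $\eta=\varepsilon/n$. By the minimality of $k$, we have $x_{j+1}<\max\{0,x_j+\eta\}$ for $0\le j<k$. Induction gives $x_k<(k-1)\eta$, so $b=\max\{0,x_k+\eta\}$ lies in $[0,\varepsilon]$. Also $x_k\le b-\eta$ and $b\le x_{k+1}$. Hence every $\tau\in(b-\eta,b)$ has $L_\tau=[k]$ and $|\tau|\le\varepsilon$. Now (2) gives $\eta\,(e-n\varepsilon)\le\varepsilon^2$, that is, $e\le2n\varepsilon=1/2$.

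(b) Every $L_\tau$ is a prefix, so $f(L_\tau)-f_*\ge e$. Now (2) gives

$$\frac{e^2}{n}=\int_{\mathbb R}(e-n|\tau|)_+\,d\tau\le\varepsilon^2=\frac1{2n},$$

so $e<1$. ∎

## 5. Remarks

**The other results of [2].** Lemma 2 holds for every polytope. It gives [2, Theorem 4] with $O(Q^2/\varepsilon^2)$ iterations in place of $O(nQ^2/\varepsilon^2)$. The bound $e\le2n\varepsilon$ in part (a) holds for every $\varepsilon>0$ and does not use integrality. It is the robust version of Fujishige's theorem [2, Theorem 5].

**Zero weights.** Like Wolfe, we discard points of weight zero at the end of a major cycle. The pseudocode in [2], read literally, keeps them. The proof covers that version too, because positivity of the weights was used only to show that the first minor cycle has $\theta>0$.

If instead $\theta=0$, that minor cycle deletes $q$ and every other point of weight zero. The major cycle then ends with the same $x$ and with all weights positive. Each such idle cycle is followed by one to which Lemma 1 applies, so the cycle bounds at most double and the time bounds are unchanged.
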